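\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\tm}{\times}
\newcommand{\Sg}{\Sigma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\spf}{\operatorname{spf}}
\newcommand{\res}{\operatorname{res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Divisors, diagonals and equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

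\begin{abstract}
 Strickland described the complex-orientable equivariant cohomology of
 Grassmannians, projective bundles and Thom spaces, for a finite abelian
 group, by means of divisors on a formal multicurve, and showed that
 Gysin maps are residues.  We give a short proof of all this, including
 the classification of divisors and their duality theory.  The
 topological part rests on one induction on the rank of a bundle, using
 the diagonal of its projective bundle.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Fix a finite abelian group $A$, a complete complex $A$-universe $\CU$,
and a periodically orientable commutative $A$-ring spectrum $E$.  The
main result of Strickland's memoir~\cite{St} is a dictionary between
equivariant vector bundles and divisors on the formal scheme
$\spf(E^0P\CU)$.  It is spread over Theorems 5.11, 17.1, 19.1, 20.1,
20.7, 21.12 and 21.35 there, which we collect in one statement.  The
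definitions are recalled in the body of the paper.

\begin{theorem}\label{thm-main}
 Every formal multicurve $C$ over a scheme $S$ has the following
 properties.
 \begin{itemize}
  \item[(a)] The formal scheme $C^r/\Sg_r$ classifies divisors of degree
   $r$ on $C$.
  \item[(b)] For each divisor $D$ there is a natural isomorphism
   $\Hom_{\OO_S}(\OO_D,\OO_S)=(I_D^{-1}/\OO_C)\ot_{\OO_C}\Omega$, under
   which evaluation at $1$ is the residue.
 \end{itemize}
 The formal scheme $C=\spf(E^0P\CU)$ is a multicurve over $\spec(E^0)$,
 and indeed an $A$-equivariant formal group.  For this $C$, and any
 equivariant complex bundle $V$ of rank $r$ over an $A$-CW complex $X$,
 we also have the following.
 \begin{itemize}
  \item[(c)] $E_*G_r\CU=(E_*P\CU)^{\ot r}_{\Sg_r}$ and
   $E^*G_r\CU=((E^*P\CU)^{\hot r})^{\Sg_r}$, and
   $\spf(E^0G_r\CU)=C^r/\Sg_r$.
  \item[(d)] $E^*PV=E^*X\ot_{E^0G_r\CU}\OO_{D_r}$, where $D_r$ is the
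   universal divisor.  This is projective of rank $r$ over $E^*X$, and
   $D(V)=\spf(E^0PV)$ is a divisor over $\spf(E^0X)$.
  \item[(e)] $\tE^0X^V$ is the restriction of the ideal of $D(V)$ to the
   zero section of $C$, and a coordinate on $C$ gives a Thom class in
   this group.
  \item[(f)] If $X$ is finite and $\tau$ is the fibrewise tangent bundle
   of $PV$, then $\tE^0PV^{-\tau}$ is naturally the module of forms
   in~(b) for $D=D(V)$, and the Gysin map is the residue.
 \end{itemize}
\end{theorem}

Part~(c) is due to Cole, Greenlees and Kriz~\cite{CGK2}, who use Schubert
cells and allow any compact abelian Lie group.  It extends Cole's
calculation for projective spaces~\cite{Co,CGK1}.  Strickland proves it
using a tower of Thom spectra and their geometric fixed points.  In both
treatments, and in the recent account by Groenjes~\cite{Gr}, Thom classes
are obtained from the Grassmannians.  The obstacle to a direct approach
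is that Cole's basis for $E^*PW$ depends on the representation $W$, so
there are no evident classes on $PV$ to which the Leray--Hirsch theorem
applies.

We get round this by observing that the diagonal of $PV$ is cut out by a
section of a bundle of rank $r-1$.  By induction that bundle has an Euler
class.  This class extends over $P(V\ot\C[A])$ in the second variable,
and there the Leray--Hirsch theorem does apply, so the diagonal class is
a finite sum of products.  Integrating over one variable gives the
projective bundle theorem, and integrating over the other gives the
residue formula.  A determinant then supplies Thom classes in rank $r$,
and a norm map computes the Grassmannians.

The proof of~(a) in \cite[Sections 14--17]{St} embeds $C$ in the affine
line after a faithfully flat extension, uses invariant theory to show
that $C^r\to C^r/\Sg_r$ is flat, and then applies descent.  We replace
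these steps by the remark that a factor of a split injective map is split
injective (Lemma~\ref{lem-factor}).  The same remark gives~(b).

Several ingredients are borrowed.  The norm map is that of Grothendieck
and Deligne~\cite[6.3]{De}; for its use in classifying divisors on
ordinary curves see also~\cite{Iv,Sk}.  The section defining the diagonal
is familiar from Beilinson~\cite{Be}, and the idea of reading off
generators from the diagonal class appears in Ellingsrud and
Str{\o}mme~\cite{ES}.  The determinantal equation of a divisor and the
formula for the duality isomorphism are Strickland's; for complete
intersections the latter is classical~\cite{SS}.  Strickland also uses
the diagonal to identify the Gysin map, once (c), (d) and~(e) are known.
The nonequivariant case of~(f) is Quillen's formula~\cite{Qu}; see
also~\cite{Sh}.

No result of \cite{St}, \cite{Co}, \cite{CGK1} or \cite{CGK2} is assumed.
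We use Fitting ideals and the foundations of equivariant stable homotopy
theory, including the Pontrjagin--Thom construction.

\subsection{Outline of the paper}

\begin{itemize}
 \item Section~\ref{sec-multicurves} recalls multicurves and norms, and
  Section~\ref{sec-classify} proves~(a).
 \item Section~\ref{sec-projective} treats sums of line bundles, and
  shows that $\spf(E^0P\CU)$ is an equivariant formal group.
 \item Section~\ref{sec-thom} contains the induction on the rank.
 \item Section~\ref{sec-grassmann} deduces (c), (d) and~(e).
 \item Section~\ref{sec-duality} proves (b) and~(f).
\end{itemize}

\section{Multicurves and norms}
\label{sec-multicurves}

\begin{definition}
 A \emph{formal multicurve} over $S=\spec(k)$ is a formal scheme
 $C=\spf(R)$ with two properties.  First, there is a regular element
 $y\in R$ such that $R/y$ is free of finite rank over $k$ and
 $R=\varprojlim R/y^m$ as a topological ring.  Second, the kernel of the
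 product $R\hot R\to R$ is generated by a regular element $d$.  We write
 $R_r=R^{\hot r}$ and give $S_r=R_r^{\Sg_r}$ the subspace topology, so
 that $C^r/\Sg_r=\spf(S_r)$.
\end{definition}

Elements of $R_r$ will be written as functions of $r$ variables.  Thus
for $g\in R$ there is a unique $\partial g\in R_2$ with
\[ g(b)-g(a)=d(a,b)\,\partial g(a,b). \]
Lift a basis of $R/y$ to $t_0,\dotsc,t_{n-1}\in R$, and put
$t_{i+n}=yt_i$.  For any $k$-algebra $K$ we put
\[ R_K=\varprojlim_m K\ot_kR/y^m=\prod_{i\geq 0}K\,t_i. \]
For example $R_{R_r}=R_{r+1}$, and the $\Sg_r$-invariants in this ring
are $R_{S_r}$.  If $O$ is a $K$-algebra that is finitely generated and
projective as a module, then $R_O=O\ot_KR_K$.

A \emph{point} of $C$ over $K$ is a $k$-algebra map $a\colon R\to K$ that
kills a power of $y$.  It extends to an evaluation map $R_K\to K$.  A
\emph{divisor} of degree $r$ over $K$ is a scheme $D=\spec(R_K/I_D)$,
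where $I_D$ contains a power of $y$ and is generated by a regular
element, and $R_K/I_D$ is projective of rank $r$ over $K$.

\begin{lemma}\label{lem-factor}
 If $f\in R_K$ divides a power of $y$, then $f$ is regular and $R_K/f$ is
 a finitely generated projective $K$-module, whose formation commutes
 with change of base.
\end{lemma}
\begin{proof}
 Let $fg=y^m$.  Multiplication by $y^m$ shifts the elements $t_i$, so it
 has a $K$-linear left inverse $\pi$.  Then $h\mapsto\pi(gh)$ is left
 inverse to multiplication by $f$.  So $f$ is regular and
 $R_K\to R_K/f$ has a $K$-linear section, which makes $R_K/f$ a retract
 of the finite free module $R_K/y^m$.  The last claim holds because
 $R_K/f=(K\ot_kR/y^m)/f$.
\end{proof}

\begin{lemma}\label{lem-point}
 If $a$ is a point over $K$, then $d(a,-)\in R_K$ is regular and
 generates the kernel of evaluation at $a$.
\end{lemma}
\begin{proof}
 It lies in the kernel, and it divides $g-g(a)$ for all $g\in R$.  In
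 particular it divides $y^m$ for large $m$, so it is regular.  Modulo
 $y^m$, the kernel is spanned by finitely many of the elements
 $t_i-t_i(a)$.
\end{proof}

Applying this over the rings $R_K/y^m$ and taking the limit, we see that
$\spf(R_K)$ is a multicurve over $K$, with the same $y$ and $d$.

\begin{construction}
 Let $O$ be a $K$-algebra that is projective of rank $r$.  The
 antisymmetrisation operator on $O^{\ot r}$ has the same kernel as the
 projection to $\Lambda^rO$, as one checks with a local basis.  It also
 commutes with multiplication by symmetric tensors.  These therefore act
 on the invertible $K$-module $\Lambda^rO$, which gives a $K$-algebra map
 \[ N\colon(O^{\ot r})^{\Sg_r}\to K. \]
 This is the \emph{norm}.  It is compatible with change of base, and
 $N(g^{\ot r})$ is the determinant of multiplication by $g$ on $O$.
\end{construction}

We say that $O$ is \emph{split} by $K$-algebra maps
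$a_1,\dotsc,a_r\colon O\to K$ if it has a basis $w_1,\dotsc,w_r$ such
that $gw_j\in a_j(g)w_j+\sum_{i>j}Kw_i$ for all $g\in O$.  This condition
is preserved by change of base.

\begin{lemma}\label{lem-norm}
 \begin{itemize}
  \item[(a)] If $O$ is split by $a_1,\dotsc,a_r$, then $N$ is the
   restriction of $a_1\ot\dotsb\ot a_r$.
  \item[(b)] Let $a_j\colon B\to K$ be $K$-algebra maps whose kernels are
   generated by regular elements $d_j$.  Then $B/(d_1\dotsm d_r)$ is
   split by the $a_j$, with basis $w_j=d_1\dotsm d_{j-1}$.
 \end{itemize}
\end{lemma}
\begin{proof}
 For~(a), triangularity gives
 $g_1w_1\wedge\dotsb\wedge g_rw_r=
 \bigl(\prod_ja_j(g_j)\bigr)w_1\wedge\dotsb\wedge w_r$.
 For~(b), we have $w_jB=Kw_j\oplus w_{j+1}B$.
\end{proof}

\section{Classification of divisors}
\label{sec-classify}

Put
\[ \delta=\prod_{i=1}^rd(a_i,b)\in R_{S_r}. \]
For a $k$-algebra map $c\colon S_r\to K$, let $f_c\in R_K$ be the image
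of $\delta$.

\begin{theorem}\label{thm-classify}
 For every discrete $k$-algebra $K$, the rule
 $c\mapsto D_c=\spec(R_K/f_c)$ is a natural bijection from continuous
 $k$-algebra maps $S_r\to K$ to divisors of degree $r$ over $K$.
\end{theorem}
\begin{proof}
 A divisor $D=\spec(O)$ of degree $r$ gives a continuous map
 \[ c_D\colon S_r\to(O^{\ot r})^{\Sg_r}\xrightarrow{N}K, \]
 and we show that this construction is the inverse.

 Start with $D$.  The image of $\delta$ in $O^{\ot r}\ot_KR_K$ is
 $d^{\ot r}$, so $f_{c_D}$ is the determinant of $d$ acting on the
 projective $R_K$-module $R_O=O\ot_KR_K$.  By Lemma~\ref{lem-point},
 applied to the tautological point over $O$, this endomorphism has
 cokernel $O=R_K/I_D$.  Adding the identity map of a complementary module,
 we obtain a square presentation matrix for $R_K/I_D$ with determinant
 $f_{c_D}$.  Now recall Fitting's lemma \cite[Section 20.2]{Ei}: for a
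 presentation with $l$ generators, the ideal of $l\tm l$ minors depends
 only on the module presented.  It gives $(f_{c_D})=I_D$, so
 $D_{c_D}=D$.

 Now start with $c$.  Being continuous, it factors through the image of
 $S_r$ in $K'=(R/y^m)^{\ot r}$ for some $m$.  By naturality we may assume
 that $K$ is this image, so $K\subseteq K'$.  Over $K'$ we have
 tautological points $a_1,\dotsc,a_r$ with $y(a_i)^m=0$, and so
 \[ f_c(b)\cdot\prod_i\partial(y^m)(a_i,b)=y(b)^{mr}. \]
 The second factor comes from $R_{S_r}$, so this equation holds in $R_K$.
 By Lemma~\ref{lem-factor}, $f_c$ is regular and $O=R_K/f_c$ is finitely
 generated and projective.  By Lemmas~\ref{lem-point}
 and~\ref{lem-norm}(b), the algebra $K'\ot_KO$ is split by the $a_i$.  No
 nonzero idempotent of $K$ vanishes in $K'$, so $O$ has rank $r$.
 Finally, Lemma~\ref{lem-norm}(a) gives
 $c_{D_c}(s)=s(a_1,\dotsc,a_r)=c(s)$ in $K'$, and hence in $K$.
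\end{proof}

Maps and divisors over a formal scheme are compatible families of such
over affine schemes, so this proves Theorem~\ref{thm-main}(a).  The
universal divisor has $\OO_{D_r}=R_{S_r}/\delta$.

\begin{remark}
 The first half of the proof did not use that $I_D$ is principal.  It
 therefore also shows that every open ideal with finitely generated
 projective quotient defines a divisor.
\end{remark}

\section{Equivariant projective spaces}
\label{sec-projective}

Spaces will have the homotopy type of $A$-CW complexes, and bundles will
be complex and equivariant.  We write $T$ for the tautological line
bundle on any projective space or projective bundle, and usually omit
pullbacks from the notation.  When we form $\spf(E^0X)$, the topology is
defined by the kernels of restriction to finite subcomplexes.

By \emph{cellular induction} we mean the principle that a map of
cohomology theories on spaces over $X$ is an isomorphism if it is so on
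all orbits $A/B\to X$.  Characters of $B$ extend to $A$, so a bundle over
an orbit has the form $A/B\tm W$ for a representation $W$ of $A$.  In
particular it is a sum of line bundles.

A \emph{Thom class} for $V$ is a class $u\in\tE^0X^V$ such that for each
orbit $A/B\to X$, with fibre $W$, multiplication by $u$ is an equivalence
of $B$-spectra $E\to F(S^W,E)$.  By cellular induction, it then gives
isomorphisms $\tE^*X^\xi\to\tE^*X^{\xi\oplus V}$ for all virtual bundles
$\xi$.  Pullbacks and products of Thom classes are Thom classes.  (In the
language of~\cite{St}, they are universal generators.)  The \emph{Euler
class} $e(V)$ is the restriction of $u$ to the zero section.

\begin{definition}
 The spectrum $E$ is \emph{periodically orientable} if it has a
 \emph{coordinate}, that is, a class $x\in E^0(P\CU,P\C)$ whose
 restriction to $P(L\oplus\C)/P\C=S^{L^*}$ is a Thom class for every
 one-dimensional representation $L$.
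\end{definition}

We fix such an $x$.  The Thom space of $T^*$ over $P\CU$ is
$P(\CU\oplus\C)/P\C\cong P\CU/P\C$, and each orbit in $P\CU$ can be
deformed to one of the points $PL$.  So $x$ is a Thom class for $T^*$.
The zero section $P\CU\to P(\CU\oplus\C)\cong P\CU$ is homotopic to the
identity, so $e(T^*)=x$.  As $T^*$ is a universal line bundle, we obtain
natural Thom classes $u_L$ for all line bundles $L$.

Let $V$ be any bundle over $X$.  The sphere bundle of $\Hom(T,V)$ over
$X\tm P\CU$ consists of a line in $\CU$, a line in a fibre of $V$, and an
isometry between them.  It is thus also the sphere bundle of
$\Hom(T,\CU)$ over $PV$.  The fibres of the latter are contractible,
equivariantly for their stabilisers, so this space is equivalent to $PV$.
We obtain a long exact sequence
\begin{equation}\label{eq-gysin}
 \dotsb\to\tE^*(X\tm P\CU)^{\Hom(T,V)}\to E^*(X\tm P\CU)
 \xrightarrow{j^*}E^*PV\to\dotsb,
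\end{equation}
where the components of $j\colon PV\to X\tm P\CU$ are the projection and
the classifying map of $T$.  For a line bundle $L$ over $X$, put
$d_L=e(\Hom(T,L))\in E^0(X\tm P\CU)$.

\begin{lemma}\label{lem-lines}
 Each $d_L$ is regular in $E^*(X\tm P\CU)$.  If
 $V=L_1\oplus\dotsb\oplus L_r$, then
 \[ E^*PV=E^*(X\tm P\CU)/(d_{L_1}\dotsm d_{L_r}). \]
 This is free over $E^*X$ on the products $d_{L_1}\dotsm d_{L_i}$ with
 $0\leq i<r$, and $E^0PV$ is split by the restrictions to the sections
 $PL_i$.
\end{lemma}
\begin{proof}
 Using the product Thom class, the first map in~\eqref{eq-gysin} becomes
 multiplication by $\prod_id_{L_i}$.  When $V=L$ has rank one, $j$ is a
 section of the projection to $X$, so $j^*$ is surjective.  Thus $d_L$ is
 regular with quotient $E^*X$.  In general $\prod_id_{L_i}$ is therefore
 regular, which gives the displayed formula.  The rest follows as in
 Lemma~\ref{lem-norm}(b).
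\end{proof}

Put $k=E^0$, $R=E^0P\CU$ and $n=|A|$.  List the one-dimensional
representations as $M_0,M_1,\dotsc$, repeating with period $n$.  Put
$W_m=\bigoplus_{i<m}M_i$ and $t_m=\prod_{i<m}d_{M_i}\in R$ and $y=t_n$.
We may take $\CU=\bigcup_mW_m$.

\begin{proposition}\label{prop-PU}
 The scheme $C=\spf(R)$ is a multicurve with $d=e(\Hom(T_b,T_a))$, where
 $T_a$ and $T_b$ are the two tautological bundles on $P\CU^2$.  For any
 $X$ we have $E^0(X\tm P\CU)=R_{E^0X}$.  Moreover, the $E$-module
 $E\wedge P\CU_+$ is a wedge of copies of $E$, with basis dual to the
 $t_i$.
\end{proposition}
\begin{proof}
 By the lemma, $y$ is regular and $R/y^m=E^0PW_{nm}$.  Also
 $E^*(X\tm PW_m)$ is free over $E^*X$ on the $t_i$ with $i<m$, and the
 remaining $t_i$ vanish there.  The Milnor sequence gives
 $E^*(X\tm P\CU)=\prod_iE^*X\,t_i$.  Hence $R=\varprojlim R/y^m$ and
 $E^0(X\tm P\CU)=R_{E^0X}$, so $E^0P\CU^r=R_r$.  For $X=P\CU$ and $V=T$
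 the map $j$ is the diagonal, so the lemma shows that $d$ is a regular
 generator of its ideal.

 Taking $X$ to be an orbit shows that $F(PW_{m+},E)$ is a free $E$-module
 on $t_0,\dotsc,t_{m-1}$.  The last claim follows by dualising and
 passing to the colimit.
\end{proof}

The tensor product of line bundles makes $C$ a commutative group, with
$d(a,b)=x(b-a)$.  The points $PM_i$ give a homomorphism $\phi$ from the
character group $A^*$ to $C$, and $y=\prod_{\chi\in A^*}d(\phi(\chi),-)$.
So $C$ is the formal neighbourhood of the divisor
$\sum_\chi[\phi(\chi)]$, which is what it means to be an
\emph{$A$-equivariant formal group}.

We also write $t_i$ for the pullback of $t_i$ to any projective bundle,
along the classifying map of $T$.

\begin{corollary}\label{cor-regular}
 For any bundle $V$ of rank $r$ over $X$, the module $E^*P(V\ot\C[A])$ is
 free over $E^*X$ on $t_0,\dotsc,t_{nr-1}$.
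\end{corollary}
\begin{proof}
 For any $r$-dimensional representation $W$ we have
 $W\ot\C[A]\cong W_{nr}$.  So the claim holds over orbits by
 Lemma~\ref{lem-lines}, and in general by cellular induction.
\end{proof}

\section{Projective bundles and Thom classes}
\label{sec-thom}

Let $V$ be a bundle of rank $r\geq 1$ over $X$, with projective bundle
$p\colon PV\to X$.  Put $K=E^0X$ and $O_V=E^0PV$.

\begin{theorem}\label{thm-bundle}
 \begin{itemize}
  \item[(a)] The $K$-module $O_V$ is projective of rank $r$, and is
   generated by $t_0,\dotsc,t_{nr-1}$.  For every map $Y\to X$ we have
   $E^*(Y\tm_XPV)=E^*Y\ot_KO_V$.
  \item[(b)] There is a natural regular element $f_V\in R_K$ with
   $O_V=R_K/f_V$.  The sequence~\eqref{eq-gysin} identifies
   $\tE^0(X\tm P\CU)^{\Hom(T,V)}$ with the ideal $I_V=(f_V)$, and $f_V$
   corresponds to a Thom class.
  \item[(c)] Restriction of this class to $X\tm P\C$ gives a natural Thom
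   class $u_V$ for $V$.  If $V=\bigoplus_iL_i$ is a sum of line bundles,
   then $f_V=\prod_id_{L_i}$ and $u_V=\prod_iu_{L_i}$.
 \end{itemize}
\end{theorem}

Here ``natural'' refers to both pullbacks and isomorphisms of bundles.
We argue by induction on $r$, and so may assume that bundles of rank
$r-1$ have natural Thom classes.  In rank zero we use the class $1$.

The fibrewise tangent bundle $\tau=\Hom(T,V/T)$ of $PV$ has rank $r-1$.
Thus $\tE^0PV^{-\tau}$ is free over $O_V$ on a class $u_{-\tau}$ with
$u_\tau u_{-\tau}=1$.  There is a stable Pontrjagin--Thom map
$X_+\to PV^{-\tau}$.  It is obtained by applying the $U(r)$-equivariant
collapse $S^0\to(\C P^{r-1})^{-\tau}$ in each fibre, and so requires no
finiteness of $X$; see \cite[Chapter IV]{LMS} or \cite[Chapter 15]{MS}.
For $z\in E^*PV$, let $p_!(z)\in E^*X$ be the pullback of $zu_{-\tau}$.
We need two standard properties.
\begin{itemize}
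 \item[(G1)] The map $p_!$ is $E^*X$-linear and commutes with change of
  base.
 \item[(G2)] Let $H$ be a bundle of rank $r-1$ on $PV$.  Suppose that a
  section of $H$ vanishes exactly on the image of a section $s$ of $p$,
  and that its fibrewise derivative is a complex isomorphism
  $s^*\tau\to s^*H$.  Then $p_!(z\,e(H))=s^*z$.
\end{itemize}
The first holds because the construction is fibrewise.  For the second,
rescaling the section of $H$ shows that $z\,e(H)$ is the pullback of
$s^*(z)u_{s^*\tau}$ along the collapse $PV_+\to X^{s^*\tau}$.  The
composite of the collapses for $p$ and $s$ is the collapse for $ps=1$,
which is the identity.

\begin{lemma}\label{lem-diagonal}
 Let $T_a$ and $T_b$ be the two tautological bundles on $PV\tm_XPV$, and
 put $H=\Hom(T_b,V/T_a)$.  There are natural classes $h_i\in O_V$ with
 $e(H)=\sum_{i<nr}h_i(a)t_i(b)$.  For all $z\in E^*PV$ they satisfy
 \begin{equation}\label{eq-diagonal}
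  \sum_ip_!(zh_i)\,t_i\;=\;z\;=\;\sum_ih_i\,p_!(zt_i).
 \end{equation}
\end{lemma}
\begin{proof}
 The bundle $V$ is a summand of $V\ot\C[A]$, and the same formula defines
 $H$ over the larger space $PV\tm_XP(V\ot\C[A])$.  By
 Corollary~\ref{cor-regular}, with base $PV$, its Euler class there has a
 unique expansion of the stated form.  This defines the $h_i$, and
 uniqueness makes them natural.

 Over $PV\tm_XPV$, the composite $T_b\to V\to V/T_a$ is a section of $H$
 that vanishes exactly on the diagonal.  There $H=\tau$, and the
 derivative of the section is $-1$ in the direction of $a$ and $+1$ in
 the direction of $b$.  So (G2) applies to both projections.  Integrating
 $z(a)e(H)$ over $a$ and $z(b)e(H)$ over $b$, and using~(G1), gives the
 two equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bundle}]
 The first equation in~\eqref{eq-diagonal} says that the map
 $(E^*X)^{nr}\to E^*PV$ given by the $t_i$ has a right inverse
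 $z\mapsto(p_!(zh_i))_i$.  So $E^*PV$ is the image of the idempotent
 matrix $(p_!(t_lh_i))_{i,l}$, which has entries in $K$.  By naturality,
 $E^*(Y\tm_XPV)$ is the image of the same matrix acting on
 $(E^*Y)^{nr}$.  This proves~(a) except for the rank.  Let
 $\epsilon\in K$ be the idempotent that is $1$ where the rank differs
 from $r$.  It vanishes on every orbit by Lemma~\ref{lem-lines}.  So
 $1-\epsilon$ is invertible by cellular induction, and $\epsilon=0$.

 Next, $d_T$ acts on the projective $R_K$-module
 $E^0(PV\tm P\CU)=O_V\ot_KR_K$, and we define $f_V\in R_K$ to be its
 determinant.  The cokernel of $d_T$ is $O_V$, by Lemma~\ref{lem-lines}
 for the line bundle $T$ over $PV$.  A determinant annihilates the
 cokernel, so $j^*f_V=0$.  By~(a), $j^*$ is surjective in all degrees,
 so~\eqref{eq-gysin} is short exact and $f_V$ has a unique lift
 \[ \tilde u_V\in\tE^0(X\tm P\CU)^{\Hom(T,V)}. \]
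 Both $f_V$ and $\tilde u_V$ are natural.

 If $V=\bigoplus_iL_i$, then Lemmas~\ref{lem-lines} and~\ref{lem-norm}(a)
 give $f_V=\prod_id_{L_i}$.  By uniqueness, $\tilde u_V$ is then the Thom
 class $\prod_iu_{\Hom(T,L_i)}$.  For general $V$, any orbit
 $A/B\to X\tm P\CU$ factors through $A/B\tm P\CU$, and $V$ is a sum of
 line bundles over $A/B$.  So $\tilde u_V$ is always a Thom class.
 Now~(b) follows from~\eqref{eq-gysin}, and~(c) follows by restriction.
 This completes the induction.
\end{proof}

\begin{corollary}\label{cor-splitting}
 Let $q\colon F\to X$ be the flag bundle of $V$.  The map
 $E\wedge F_+\to E\wedge X_+$ has an $E$-linear right inverse, and so
 $q^*$ is injective.  Moreover, we have
 \[ f_{V\oplus W}=f_Vf_W,\qquad u_{V\oplus W}=u_Vu_W,\qquad
    \tilde u_V=u_{\Hom(T,V)},\qquad f_V=e(\Hom(T,V)). \]
\end{corollary}
\begin{proof}
 As $F$ is an iterated projective bundle, it is enough to find a right
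 inverse for $1\wedge p$.  By~\eqref{eq-diagonal}, the ideal
 $p_!(O_V)\leq K$ generates the unit ideal of $O_V$.  As $O_V$ is
 projective of positive rank, it follows that $p_!(g)=1$ for some $g$.
 Now take the collapse $E\wedge X_+\to E\wedge PV^{-\tau}$ followed by the
 cap product with $gu_{-\tau}$, which lands in $E\wedge PV_+$.  Its
 composite with $1\wedge p$ is the cap product with $p_!(g)=1$, as
 required.

 The displayed equations can now be checked after pullback to flag
 bundles, where each side is the product of the same classes of line
 bundles.
\end{proof}

\section{Grassmannians}
\label{sec-grassmann}

Let $G=G_r\CU$ be the Grassmannian of $r$-planes, which classifies
bundles of rank $r$.  Let $\sigma\colon P\CU^r\to G$ classify the sum of
the tautological line bundles.

\begin{lemma}\label{lem-symmetric}
 Every element of $S_r$ is in the image of
 $\sigma^*\colon E^0G\to R_r$.
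\end{lemma}
\begin{proof}
 For any $V$ of rank $r$, Theorem~\ref{thm-bundle}(a) gives
 $E^0(PV\tm_X\dotsb\tm_XPV)=O_V^{\ot r}$.  The map from this fibre
 product to $P\CU^r$ commutes with $\Sg_r$, so we have a natural map
 \[ c_V\colon S_r\to(O_V^{\ot r})^{\Sg_r}\xrightarrow{N}E^0X. \]
 If $V=\bigoplus_iL_i$, then Lemmas~\ref{lem-lines} and~\ref{lem-norm}(a)
 show that $c_V$ is pullback along the map $X\to P\CU^r$ that classifies
 the $L_i$.  For the universal bundle $V$ over $G$, we deduce that
 $\sigma^*c_V(s)=c_{\sigma^*V}(s)=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(c)]
 The projection from the universal flag bundle to $G$ classifies a sum of
 line bundles, so it factors through $\sigma$ up to homotopy.  By
 Corollary~\ref{cor-splitting}, $\sigma$ makes $E\wedge G_+$ a retract of
 $E\wedge P\CU^r_+$, which is a free $E$-module by
 Proposition~\ref{prop-PU}.  As $\sigma$ is symmetric up to homotopy, it
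 induces a surjection
 \[ (E_*P\CU)^{\ot r}_{\Sg_r}\to E_*G. \]
 The source is free on the $\Sg_r$-orbits of monomials in the basis dual
 to the $t_i$.  The coefficients of an element are its pairings with the
 orbit sums of the monomials $t_{i_1}\ot\dotsb\ot t_{i_r}$.  These sums
 come from $E^0G$ by the lemma, so the map is also injective.  Since
 $E\wedge G_+$ is a retract of a free module, we obtain
 \[ E^*G=\Hom_{E_*}(E_*G,E_*)=((E^*P\CU)^{\hot r})^{\Sg_r}. \]

 In particular $\sigma^*\colon E^0G\to S_r$ is a continuous bijection.
 The flag bundle over a finite subcomplex $X\subset G$ is compact, so it
 maps to a finite subcomplex $Z\subset P\CU^r$.  If $\sigma^*z$ vanishes
 on $Z$, then $z$ vanishes on $X$ by Corollary~\ref{cor-splitting}.  So
 the inverse is continuous too, and $\spf(E^0G)=C^r/\Sg_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(d) and~(e)]
 For the universal bundle we have $f_V=\delta$, as we see by applying
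 $\sigma^*$, and so $O_V=R_{S_r}/\delta=\OO_{D_r}$.  Part~(d) follows by
 applying Theorem~\ref{thm-bundle}(a) to the classifying map $X\to G$;
 the divisor $D(V)$ is the pullback of $D_r$.

 For~(e), make $K$ an $R_K$-algebra by restriction to $X\tm P\C$, which
 is the zero section of $C$.  Restriction of Thom spaces gives a map
 $K\ot_{R_K}I_V\to\tE^0X^V$.  It takes the free generator $1\ot f_V$ to
 the Thom class $u_V$, so it is an isomorphism.
\end{proof}

\section{Duality}
\label{sec-duality}

\subsection{Duality for divisors}

Let $C=\spf(R)$ be any multicurve over $k$.  The module of differential
forms $\Omega=(d)/(d^2)$ is free over $R$ on the class $\alpha$ of $d$.
Let $D$ be a divisor with $I_D=(f)$, and put $O=R/f$ and
$O^\vee=\Hom_k(O,k)$.  We write $I_D^{-1}$ for $f^{-1}R$, inside the
total ring of fractions of $R$.  Using the image of $\partial f$ in
$O\ot O$, define
\[ \Theta\colon O^\vee\to O,\qquad\Theta(\psi)=(1\ot\psi)(\partial f). \]

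\begin{theorem}\label{thm-duality}
 The rule $\psi\mapsto\Theta(\psi)f^{-1}\alpha$ is an $O$-linear
 isomorphism $O^\vee\to(I_D^{-1}/R)\ot_R\Omega$.  It is independent of
 $f$ and $d$, and compatible with change of base and with inclusions of
 divisors.
\end{theorem}
\begin{proof}
 In $O\ot O$ we have $d\,\partial f=0$, and so
 $v(a,b)\partial f=v(a,a)\partial f$ for any function $v$.  In particular
 $g(b)\partial f=g(a)\partial f$, so $\Theta$ is $O$-linear.

 In $R_O=O\ot R$ we have $f=d\,\partial f$, so $\partial f$ divides a
 power of $y$.  By Lemmas~\ref{lem-factor} and~\ref{lem-point}, the
 sequence
 \[ 0\to O=R_O/d\xrightarrow{\ \partial f\ }R_O/f=O\ot O
     \to R_O/\partial f\to 0 \]
 is split exact over the left hand copy of $O$.  A retraction is an
 element $\sum_ig_i\ot\psi_i$ of $\Hom_O(O\ot O,O)=O\ot O^\vee$ with
 $\sum_ig_i\Theta(\psi_i)=1$.  So $\Theta$ is surjective.  Its source and
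 target are projective of the same rank over $k$, so it is an
 isomorphism.

 Replacing $d$ by a unit multiple $vd$ divides $\Theta$ by $v(a,a)$ and
 multiplies $\alpha$ by the same factor.  If $fg$ defines a divisor
 containing $D$, then $\partial(fg)=g(a)\partial f+f(b)\partial g$.  For
 $\psi\in O^\vee$ the map $1\ot\psi$ kills the last term, so $f$ and $fg$
 assign the same form to $\psi$.  When $g$ is a unit, this shows
 independence of $f$.  Compatibility with change of base is clear.
\end{proof}

This is the isomorphism of \cite[Proposition 21.25]{St}.  As in
\cite[Definition 21.31]{St}, the \emph{residue} of the form corresponding
to $\psi$ is defined to be $\psi(1)$; by the theorem, this does not
depend on the divisor used.  This proves Theorem~\ref{thm-main}(b).  By
$O$-linearity, we have
\begin{equation}\label{eq-residue}
 \res(gf^{-1}\alpha)=\psi(g)\qquad\text{when }\Theta(\psi)=1.
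\end{equation}

\begin{example}
 Let $R$ be a completion of $k[w]$ with $d=w(b)-w(a)$, and let $f$ be a
 monic polynomial of degree $r$.  Then $\partial f$ is monic of degree
 $r-1$ in $w(b)$.  So the functional $\psi$ in~\eqref{eq-residue} takes
 the coefficient of $w^{r-1}$ in the remainder modulo $f$.  This is the
 classical sum of the residues of $g\,dw/f$.
\end{example}

\subsection{Topological duality}

Let $V$ be a bundle over a finite complex $X$, and put $K=E^0X$.  We
apply the above to the divisor $D(V)=\spec(O_V)$ on the multicurve
$\spf(R_K)$.

\begin{proof}[Proof of Theorem~\ref{thm-main}(f)]
 Restricting the isomorphism of Theorem~\ref{thm-bundle}(b) along $j$
 gives $\tE^0PV^{\Hom(T,V)}=I_V/I_V^2$, with $u_{\Hom(T,V)}$
 corresponding to $f_V$.  For the trivial line over a point, this reads
 $\tE^0S^2=(x)/(x^2)$.  Pullback along $(a,b)\mapsto b-a$ identifies
 $R_K\ot_k(x)/(x^2)$ with $\Omega$.  Thus
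 $\tE^0PV^{\C}=O_V\ot_{R_K}\Omega$, with $u_\C$ corresponding to
 $\alpha$.  As $\Hom(T,V)=\tau\oplus\C$, multiplication gives a pairing
 \[ \tE^0PV^{-\tau}\ot_{O_V}I_V/I_V^2\to O_V\ot_{R_K}\Omega \]
 of free modules of rank one, which sends $u_{-\tau}\ot f_V$ to $\alpha$.
 Its adjoint is an isomorphism
 \[ \tE^0PV^{-\tau}\to(I_V^{-1}/R_K)\ot_{R_K}\Omega,\qquad
    u_{-\tau}\mapsto f_V^{-1}\alpha. \]
 The maps used to define it do not involve the choice of coordinate.

 By Corollary~\ref{cor-splitting} we have $f_V=d\,f_{V/T}$ in
 $E^0(PV\tm P\CU)=R_{O_V}$.  As $d$ is regular there, the image of
 $\partial f_V$ is $f_{V/T}=e(\Hom(T_b,V/T_a))$.  Restricting to
 $PV\tm_XPV$ and using Lemma~\ref{lem-diagonal}, we find that
 $\partial f_V=\sum_ih_i\ot t_i$ in $O_V\ot_KO_V$.  The second equation
 in~\eqref{eq-diagonal}, with $z=1$, now says that $\Theta(p_!)=1$.
 By~\eqref{eq-residue}, the Gysin map sends $gu_{-\tau}$ to
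 $p_!(g)=\res(gf_V^{-1}\alpha)$.
\end{proof}

\end{document}
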